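\documentclass[10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\bC{{\mathbb{C}}}
\def\bD{{\mathbb{D}}}
\def\bT{{\mathbb{T}}}
\def\cM{{\mathcal{M}}}
\def\cR{{\mathcal{R}}}
\def\cT{{\mathcal{T}}}
\def\cX{{\mathcal{X}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eig}{eig}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Distance from a hermitian matrix to nilpotents]{Subharmonic functions and the distance from a hermitian matrix to nilpotents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a hermitian or unitary matrix and let $\lVert A-B\rVert<r$.
We prove that the sum of a subharmonic function over the eigenvalues of $B$ is at most the sum of its suprema over the discs of radius $r$ about the eigenvalues of $A$.
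The resulting lower bound for the distance from $A$ to nilpotents is exact for $A\otimes I_k$ as $k\to\infty$.
It determines the distance to nilpotents for every self-adjoint element of the hyperfinite II$_1$ factor, which Izumi and Mori had done for projections.
We also obtain the best rank-dependent constants in a theorem of Mori.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
We write $\cM_n$ for the algebra of $n\times n$ complex matrices with the operator norm.
For an element $A$ of $\cM_n$ or of a II$_1$ factor, $\nu(A)$ is the distance from $A$ to the nilpotent elements of that algebra.
If $A$ is normal, then $\mu_A$ is its spectral distribution with respect to the tracial state.
We call $A$ \emph{concyclic} if it is normal and its spectrum $\sigma(A)$ lies on a circle or a line.
Self-adjoint elements, unitaries, and normal elements with at most three spectral values are all concyclic.
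The open disc with center $\lambda$ and radius $r$ is $D(\lambda,r)$.
We put $\bD=D(0,1)$ and $\bT=\partial\bD$, and we give $\bT$ the normalized arc length $\lvert\,\cdot\,\rvert$.

Much of the work on $\nu$ concerns projections, starting with Hedlund \cite{Hed}.
MacDonald \cite{M1} found the value $\frac12\sec\frac{\pi}{n+2}$ for projections of rank one in $\cM_n$, and conjectured that no nonzero projection is closer to nilpotents.
Mori \cite{Mo} proved this in a stronger form.
Let $\cX_{n,m}$ be the set of $M\in\cM_n$ such that $PMP=M$ and $M^*M\geq P$ for some projection $P$ of rank $m\geq1$.
Then \cite[Theorem 4]{Mo} and the paragraph after its proof give
\begin{equation}\label{mori}
\nu(M)\geq \frac12\sec\frac{\pi}{n-m+3}\geq\frac12\sec\frac{\pi}{n+2}\qquad (M\in\cX_{n,m}).
\end{equation}
Izumi and Mori \cite{IM} then showed that
\begin{equation}\label{im}
\nu(P)=\frac12\sec\frac{\pi t}{1+2t}
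\end{equation}
for a projection $P$ of trace $t>0$ in any finite factor, which settled a conjecture of Cramer \cite{C}.
For other results on hermitian and normal elements, see Hadwin \cite{Had} and Skoufranis \cite{S}.

The aim of this note is to pass from projections to arbitrary self-adjoint elements, and more generally to concyclic ones.
For a normal element $A$, put $\Omega_r=\bigcup_{\lambda\in\sigma(A)}D(\lambda,r)$.
We say that $r>0$ is \emph{admissible} if $0\in\Omega_r$ and
\[
u(0)\leq\int\sup_{D(\lambda,r)}u\ d\mu_A(\lambda)
\]
for every bounded subharmonic function $u$ on $\Omega_r$.
Let $\beta(A)$ be the infimum of the admissible numbers; every number greater than $\beta(A)$ is admissible.
We prove that $\nu(A)\geq\beta(A)$ for every concyclic matrix $A$ (Theorem \ref{t1}), and that this bound is optimal among those depending only on $\mu_A$.
Indeed, $\nu(A\otimes I_k)\to\beta(A)$, and $\nu(A)=\beta(A)$ for concyclic elements of every Connes embeddable II$_1$ factor (Theorem \ref{t2}).
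For a self-adjoint element $A$ of such a factor, the answer takes the form
\[
\nu(A)=\inf\{\lVert f-h\rVert_{L^\infty(\bT)}\mid f\text{ has distribution }\mu_A,\ h\in H^\infty,\ h(0)=0\}.
\]
From this point of view, \eqref{im} is the computation of a harmonic measure in a lune.

We then return to $\cX_{n,m}$ (Theorem \ref{t3}).
The first bound in \eqref{mori} turns out to be attained for every $m$, so \eqref{im} does not extend to a lower bound on $\cX_{n,m}$.
For positive members of $\cX_{n,m}$ it does extend.
For hermitian members we find the best bound that depends only on $m/n$.

The proof of Theorem \ref{t1} is variational and does not use the chains of positive operators of \cite{Mo,IM}.
The upper bounds rest on known ideas: approximation of Jensen measures by analytic discs \cite{Po,BS}, and approximation of weighted shifts by normal matrices \cite{B,Lin}.
Analytic discs and nilpotent Toeplitz matrices also appear in Long's work \cite{Lo} on noncommutative Hilbert and Riesz inequalities.

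\section{Proofs}
Let $e_1,\ldots,e_n$ be the standard basis of $\bC^n$.
For $Y,Z\in\cM_n$, put $[Y,Z]=YZ-ZY$ and $\langle Y,Z\rangle=\tr(Z^*Y)$.
The list of eigenvalues of $B$, with multiplicity and in any order, is denoted by $\eig B$.
A matrix is \emph{reducible} if it is block diagonal for a partition of $\{1,\ldots,n\}$ into two nonempty sets.

In the first two lemmas, $A=\diag(\lambda_1,\ldots,\lambda_n)$, where the $\lambda_j$ are distinct and have a common modulus $\rho\notin\{0,1\}$.
Moreover, $U$ is a unitary, $B=A+U$, and $G$ is a matrix commuting with $B$ such that $S:=GU$ is hermitian.
Then $S':=UG=USU^*$ is hermitian too, and $US=S'U=G^*$.
We put
\[
X=SB^*,\qquad X'=B^*S',\qquad \Gamma=GB=GA+S=AG+S'.
\]
For $Y\in\cM_n$, with $L=[B,Y]$, we define
\begin{equation}\label{q}
q(Y)=\langle S'L+LS,L\rangle+2\re\langle S'YU-UYS,L\rangle.
\end{equation}

\begin{lemma}\label{l1}
The following hold.
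\begin{enumerate}[{\rm (i)}]
\item $q(Y)=\langle\cT Y,Y\rangle$, where $\cT$ is the self-adjoint operator on $\cM_n$ given by
\[
\cT Y=X'[A,Y]+X'^*[A^*,Y]-[A,Y]X-[A^*,Y]X^*.
\]
\item $[A,X]+[A^*,X^*]=0$, and thus $\overline{X_{lj}}=\rho^{-2}\lambda_j\lambda_lX_{jl}$ for $j\neq l$. The same is true of $X'$.
\item $X'^*-X^*=[\Gamma,A]$ and $X=\Gamma A^*+(1-\rho^2)G$.
\item $X$ is normal. For every $j$, we have $X_{jj}=X'_{jj}$ and $(XX^*)_{jj}=(X'X'^*)_{jj}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $L+YU=BY-YA$ and $L-UY=AY-YB$. Completing squares in \eqref{q} gives
\[
\begin{split}
q(Y)={}&\langle S'(BY-YA),BY-YA\rangle-\langle S'Y,Y\rangle\\
&+\langle (AY-YB)S,AY-YB\rangle-\langle YS,Y\rangle.
\end{split}
\]
Hence $q$ is the form of the self-adjoint operator
\[
Y\mapsto W'Y-X'YA-X'^*YA^*+YW-AYX-A^*YX^*,
\]
where $W=BSB^*+(\rho^2-1)S$ and $W'=B^*S'B+(\rho^2-1)S'$.
Using $\Gamma^*=G^*B^*=B^*G^*=A^*G^*+S=G^*A^*+S'$, we compute
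\[
\begin{aligned}
BSB^*&=AX+A^*G^*+S, & A^*X^*&=\rho^2S+A^*G^*,\\
B^*S'B&=X'A+G^*A^*+S', & X'^*A^*&=\rho^2S'+G^*A^*.
\end{aligned}
\]
Therefore $W=AX+A^*X^*$ and $W'=X'A+X'^*A^*$, which proves (i).
The equations $W=W^*$ and $W'=W'^*$ are the commutator relations in (ii).
The formula for the entries follows because $\overline{\lambda_j}=\rho^2/\lambda_j$.

Next, $X^*=\Gamma U$ and $X'^*=U\Gamma$.
Since $\Gamma$ commutes with $A+U$, we get $X'^*-X^*=[\Gamma,A]$.
Also $X=SA^*+G=(\Gamma-GA)A^*+G$. This proves (iii), and shows that $X_{jj}=X'_{jj}$.

Since $A^*A=\rho^2I$, we have $UB^*BU^*=(UA^*+I)(AU^*+I)=BB^*$.
As $X=GUB^*$, it follows that $XX^*=GBB^*G^*=\Gamma\Gamma^*=X^*X$.
On the other hand, $X'X'^*=\Gamma^*\Gamma$.
The two expressions $\Gamma-\Gamma^*=GA-A^*G^*=AG-G^*A^*$ give
\[
A(\Gamma-\Gamma^*)=AGA-\rho^2G^*=(\Gamma-\Gamma^*)A.
\]
Thus $\Gamma-\Gamma^*$ is diagonal, so $\Gamma\Gamma^*$ and $\Gamma^*\Gamma$ have the same diagonal.
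\end{proof}

By (ii) and (iv), $A+tX^*$ commutes with $A^*-tX$ for all $t$.
This is a stationary Lax equation of the kind used by Manakov \cite{Ma}, and it suggests the matrices $Y_j$ in the next proof.

\begin{lemma}\label{l2}
Assume that $n\geq2$, that $U$ is not reducible, and that no eigenvalue of $B$ lies on two of the circles $\partial D(\lambda_j,1)$.
If $G\neq0$ and $q\geq0$, then $n=2$ and $q(e_1e_2^*)=0$.
\end{lemma}
\begin{proof}
Fix $j$. Put $E=e_je_j^*$, $X_0=X-X_{jj}I$, $X_0'=X'-X_{jj}I$, and
\[
Y_j=\sum_{l\neq j}\frac{\overline{X_{lj}}}{\lambda_j-\lambda_l}\,e_je_l^*.
\]
Then $[A,Y_j]=EX_0^*$, and $[A^*,Y_j]=-EX_0$ by Lemma \ref{l1}(ii).
The formula for $\cT$ is unchanged if $X,X'$ are replaced by $X_0,X_0'$. Since $X_0$ is normal, we obtain
\[
\cT Y_j=X_0'EX_0^*-X_0'^*EX_0.
\]
The $j$th row of this matrix vanishes because $(X_0')_{jj}=0$, whereas all other rows of $Y_j$ vanish.
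Thus $q(Y_j)=0$, and $q\geq0$ forces $\cT Y_j=0$.
For $k,l\neq j$, Lemma \ref{l1}(ii) shows that the $(k,l)$ entry of $\cT Y_j$ is $\rho^{-2}\lambda_j(\lambda_l-\lambda_k)X'_{kj}X_{jl}$. Hence
\begin{equation}\label{zero}
X'_{kj}X_{jl}=0\quad\text{whenever $j,k,l$ are distinct.}
\end{equation}

Let $N_j=\{l\neq j\mid X_{jl}\neq0\}$, and define $N'_j$ in the same way from $X'$.
By Lemma \ref{l1}(ii), the relations $l\in N_j$ and $l\in N'_j$ are symmetric in $j$ and $l$.
By Lemma \ref{l1}(iv), $N_j$ is empty if and only if $N'_j$ is.
Together with \eqref{zero}, this shows that $N_j=N'_j$ and that this set has at most one element.
So the sets $\{j\}\cup N_j$ partition $\{1,\ldots,n\}$ into blocks of size at most two, and $X,X'$ are block diagonal.
By Lemma \ref{l1}(iii), so is $\Gamma$, and so is $G$ because $\rho\neq1$. Then so is $S'=\Gamma-AG$.

Choose a block $J$ with $G_J:=GP_J\neq0$, where $P_J$ is the projection onto $\bC^J$.
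The matrix $UG_J=S'P_J$ is hermitian and has range in $\bC^J$.
Also $BG_J=\Gamma P_J=P_J\Gamma=G_JB$.

Suppose that $G_J$ is not invertible on $\bC^J$.
Then $\lvert J\rvert=2$ and $G_J=xy^*$ with nonzero $x,y\in\bC^J$.
Since $B$ commutes with $G_J$, there is $w\in\bC$ with $Bx=wx$ and $B^*y=\overline wy$.
Thus $Ux=(w-A)x$ and $U^*y=(w-A)^*y$.
Since $(Ux)y^*$ is hermitian, $Ux$ is a multiple of $y$, so
\[
x=U^*Ux=(w-A)^*(w-A)x.
\]
Both coordinates of $x$ in $J$ are nonzero, for otherwise $Ux=(w-A)x$ would make $U$ reducible.
Hence $\lvert w-\lambda_j\rvert=1$ for both $j\in J$, contrary to the assumption.

Therefore $G_J$ is invertible on $\bC^J$, and $\bC^J$ is invariant under $U$.
As the unitary $U$ is not reducible, we get $n=2$ and $J=\{1,2\}$.
Then $Y_1$ is a nonzero multiple of $e_1e_2^*$, and we have seen that $q(Y_1)=0$.
\end{proof}

\begin{proposition}\label{p}
Let $A\in\cM_n$ be concyclic with eigenvalues $\lambda_1,\ldots,\lambda_n$, and let $r>0$.
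Let $\Omega\subset\bC$ be an open set containing the closures of the discs $D(\lambda_j,r)$, and let $\Psi$ be a smooth symmetric plurisubharmonic function on $\Omega^n$.
If $\lVert T\rVert\leq r$, then
\[
\Psi(\eig(A+T))\leq \gamma:=\max\{\Psi(z)\mid \lvert z_j-\lambda_j\rvert\leq r\text{ for all }j\}.
\]
\end{proposition}
\begin{proof}
Since $A$ is normal, each eigenvalue of $A+T$ is within $\lVert T\rVert$ of some $\lambda_j$, so the left-hand side is defined.
Both sides are continuous in $A$, and finitely many points on a line can be approximated by points on a circle.
After a perturbation, a translation and a dilation, we may thus assume that $r=1$ and that $A$ is as in the preceding lemmas.

We use induction on $n$, the case $n=1$ being trivial. Let $n\geq2$ and put $\Phi(T)=\Psi(\eig(A+T))$.
If $T$ is a reducible contraction, then the induction hypothesis, applied to one block after the other, gives $\Phi(T)\leq\gamma$.
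Suppose that $\Phi(T_0)>\gamma$ for some contraction $T_0$.

Let $\Lambda$ be the finite set of points lying on two of the circles $\partial D(\lambda_j,1)$, and consider the symmetric polynomial
\[
\Theta(z)=\Bigl(\sum_iz_i-\tr A\Bigr)\prod_{i<k}(z_i-z_k)^2\prod_i\prod_{a\in\Lambda}(z_i-a).
\]
Then $\Theta(\eig(A+T))$ is a nonzero polynomial in $T$, so we may assume that it does not vanish at $T_0$.
For $\varepsilon>0$, put
\[
\Psi_\varepsilon(z)=\Psi(z)+\varepsilon\sum_i\lvert z_i\rvert^2+\varepsilon\log\lvert\Theta(z)\rvert,
\qquad \Phi_\varepsilon(T)=\Psi_\varepsilon(\eig(A+T)).
\]
On a complex line of matrices, the eigenvalues are continuous, and they are locally holomorphic off a finite set.
It follows that $\Phi$ and $\Phi_\varepsilon$ are plurisubharmonic near the closed unit ball.
The maximum of $\Phi_\varepsilon$ on this ball is attained at a unitary $U$, as one sees by applying the maximum principle to each singular value of a maximizer in turn.
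The terms added to $\Phi$ are bounded above on the ball by a constant times $\varepsilon$, so we may fix $\varepsilon$ so small that $\Phi(U)>\gamma$.
Then $U$ is not reducible.
Moreover, $\Theta$ does not vanish at $w=\eig B$, where $B=A+U$.
Thus $\tr U\neq0$, and the eigenvalues $w_i$ are distinct and lie outside $\Lambda$.

Let $F_i$ be the spectral idempotent of $B$ at $w_i$. Put
\[
g_i=2\,\partial_i\Psi_\varepsilon(w),\qquad G=\sum_ig_iF_i,\qquad d_i(Z)=\tr(F_iZ),
\]
where $\partial_i=\partial/\partial z_i$.
For small $Z$, the eigenvalue of $B+Z$ near $w_i$ is
\[
w_i+d_i(Z)+\sum_{k\neq i}\frac{\tr(F_iZF_kZ)}{w_i-w_k}+O(\lVert Z\rVert^3).
\]
Hence
\begin{equation}\label{taylor}
\Phi_\varepsilon(U+Z)=\Phi_\varepsilon(U)+\re\tr(GZ)+\re b(Z,Z)+\ell(Z)+O(\lVert Z\rVert^3),
\end{equation}
where the symmetric bilinear form $b$ and the hermitian form $\ell$ are given by
\[
\begin{split}
b(Z,Z')&=\frac12\sum_{i\neq k}\frac{g_i-g_k}{w_i-w_k}\tr(F_iZF_kZ')+\sum_{i,k}\partial_i\partial_k\Psi_\varepsilon(w)\,d_i(Z)d_k(Z'),\\
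\ell(Z)&=\sum_{i,k}\partial_i\overline{\partial}_k\Psi_\varepsilon(w)\,d_i(Z)\overline{d_k(Z)}
\ \geq\ \varepsilon\sum_i\lvert d_i(Z)\rvert^2\ \geq\ \frac{\varepsilon}{n}\lvert\tr Z\rvert^2.
\end{split}
\]

We claim that $G\neq0$. Because of the first factor of $\Theta$, the function $\Phi_\varepsilon(\zeta U)-\varepsilon\log\lvert\zeta\rvert$ of $\zeta$ extends to a subharmonic function near $\overline\bD$.
It is at most $\Phi_\varepsilon(U)$ on $\bT$, hence on $\bD$.
So $\Phi_\varepsilon(tU)\leq\Phi_\varepsilon(U)+\varepsilon\log t$ for $0<t<1$, and \eqref{taylor} gives $\re\tr(GU)\geq\varepsilon$.

Now put $Z=U(e^{itH}-I)$ in \eqref{taylor}, with $H$ hermitian and $t$ real.
The coefficient of $t$ vanishes for every $H$, so $S=GU$ is hermitian, and we are in the setting of the lemmas.
The coefficient of $t^2$ is nonpositive, that is,
\[
\tfrac12\tr(SH^2)+\re b(UH,UH)\geq\ell(UH).
\]
Given $Y\in\cM_n$, put $L=[B,Y]$ and write $K:=U^*L=H_1+iH_2$ with $H_1,H_2$ hermitian.
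Adding the inequalities for $H_1$ and $H_2$, we get
\[
\tfrac14\tr\bigl(S(KK^*+K^*K)\bigr)+\re b(L,UK^*)\geq\tfrac12\ell(L)+\tfrac12\ell(UK^*).
\]
The first term equals $\frac14\langle S'L+LS,L\rangle$.
Since $F_iLF_k=(w_i-w_k)F_iYF_k$, we have $d_i(L)=0$ for all $i$, and
\[
2b(L,UK^*)=\tr([G,Y]UL^*U)=\langle S'YU-UYS,L\rangle.
\]
Finally, $\tr(UK^*)$ is the conjugate of $\tr(U^{*2}[B,Y])=\tr(U^{*2}[A,Y])$. Therefore
\[
q(Y)\geq\frac{2\varepsilon}{n}\bigl\lvert\tr(U^{*2}[A,Y])\bigr\rvert^2\qquad(Y\in\cM_n).
\]
By Lemma \ref{l2}, we have $n=2$ and $q(e_1e_2^*)=0$.
The last inequality then gives $0=(U^2)_{12}=U_{12}\tr U$.
But $\tr U\neq0$, and $U_{12}\neq0$ because $U$ is not reducible. This is a contradiction.
\end{proof}

\begin{theorem}\label{t1}
Let $A\in\cM_n$ be concyclic with eigenvalues $\lambda_1,\ldots,\lambda_n$.
Let $B\in\cM_n$ have eigenvalues $w_1,\ldots,w_n$, and assume that $\lVert A-B\rVert<r$.
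Then every subharmonic function $u$ on $\Omega_r$ satisfies
\[
\sum_{j=1}^nu(w_j)\leq\sum_{j=1}^n\sup_{D(\lambda_j,r)}u.
\]
In particular, $\nu(A)\geq\beta(A)$.
\end{theorem}
\begin{proof}
By truncation, we may assume that $u$ is bounded below.
Take $r_0>0$ and $\delta>0$ with $\lVert A-B\rVert\leq r_0<r-\delta$.
Let $u_\delta$ be the convolution of $u$ with a smooth radial probability density supported in $D(0,\delta)$.
It is smooth and subharmonic on $\Omega_{r-\delta}$, and
\begin{equation}\label{moll}
u\leq u_\delta,\qquad \max_{\lvert z-\lambda_j\rvert\leq r_0}u_\delta(z)\leq\sup_{D(\lambda_j,r)}u.
\end{equation}
Apply Proposition \ref{p} with radius $r_0$ to $\Psi(z)=\sum_ju_\delta(z_j)$.
This gives the inequality. Taking $B$ nilpotent, we see that every $r>\nu(A)$ is admissible.
\end{proof}

We turn to upper bounds. Poletsky's theorem \cite{Po} says that if $\varphi$ is an upper semicontinuous function on a domain $\Omega\subset\bC$, then
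\begin{equation}\label{env}
u(z)=\inf\Bigl\{\int_\bT\varphi\circ h\ \Big|\ h\text{ is holomorphic near }\overline\bD,\ h(\overline\bD)\subset\Omega,\ h(0)=z\Bigr\}
\end{equation}
is subharmonic or identically $-\infty$. Constant functions $h$ show that $u\leq\varphi$.
We write $\pi_h$ for the distribution of $h$ on $\bT$.

\begin{lemma}\label{l3}
Let $A$ be normal with $\mu_A=\sum_{j=1}^sp_j\delta_{\lambda_j}$, where all $p_j>0$, and let $r>\beta(A)$.
For $J\subset\{1,\ldots,s\}$, put $D_J=\bigcup_{j\in J}D(\lambda_j,r)$ and $p_J=\sum_{j\in J}p_j$.
Then there is a polynomial $h$ such that $h(0)=0$, $h(\overline\bD)\subset\Omega_r$, and $\pi_h(D_J)>p_J$ for every nonempty proper subset $J$.
\end{lemma}
\begin{proof}
If $s=1$, take $h=0$. Let $s\geq2$; below, $J$ runs over the nonempty proper subsets.
The indicator function of the component of $\Omega_r$ containing $0$ is subharmonic on $\Omega_r$.
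Since $r$ is admissible, this component contains every $\lambda_j$, so $\Omega_r$ is connected.

Consider the functions $h$ allowed in \eqref{env} for $\Omega=\Omega_r$ and $z=0$.
We first show that some finite convex combination $\pi=\sum_it_i\pi_{h_i}$ satisfies $\pi(D_J)>p_J$ for all $J$.
If not, separation from the open positive orthant gives numbers $a_J\geq0$, not all zero, such that $\sum_Ja_J(\pi_h(D_J)-p_J)\leq0$ for every such $h$.
Define $u$ by \eqref{env} with $\varphi=-\sum_Ja_J1_{D_J}$, and put $c_j=-\sum_{J\ni j}a_J$.
Then $u$ is bounded and subharmonic, $u(0)\geq\sum_jp_jc_j$, and $u\leq c_j$ on $D(\lambda_j,r)$.
Choose $J$ with $a_J>0$. By connectedness, $D_J$ meets $D(\lambda_l,r)$ for some $l\notin J$, and $u\leq c_l-a_J$ on the intersection.
By the maximum principle, $\sup_{D(\lambda_l,r_0)}u<c_l$ for every $r_0<r$.
Thus no $r_0<r$ is admissible, which is a contradiction.

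Choose disjoint closed arcs $I_i\subset\bT$ with lengths so close to $t_i$ that $\sum_i\lvert I_i\rvert\pi_{h_i}(D_J)>p_J$ for all $J$.
Let $v_i\geq0$ be a smooth function on $\bT$ vanishing exactly on $I_i$, and let $\phi_i(\zeta)$ be $\zeta$ times the outer function with modulus $e^{-v_i}$.
Then $\phi_i$ is continuous on $\overline\bD$, and $\lvert\phi_i\rvert$ equals $1$ on $I_i$ and is less than $1$ elsewhere.
Put
\[
f_k=\sum_ih_i\circ\phi_i^k,
\]
where $\phi_i^k$ is the $k$th power. Note that $f_k(0)=0$.
There is $\eta<1$ such that at each point of $\overline\bD$, at most one $\lvert\phi_i\rvert$ exceeds $\eta$.
Hence $f_k(\overline\bD)\subset\Omega_r$ for large $k$, and $f_k-h_i\circ\phi_i^k\to0$ uniformly on $I_i$.
By reflection, $\phi_i$ is analytic and nonconstant on the interior of $I_i$, so its distribution on $I_i$ is absolutely continuous.
By the Riemann--Lebesgue lemma, the distribution of $\phi_i^k$ on $I_i$ tends weakly to the uniform one.
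Since $D_J$ is open, we get $\liminf_k\pi_{f_k}(D_J)\geq\sum_i\lvert I_i\rvert\pi_{h_i}(D_J)>p_J$.
Fix a large $k$, and let $h$ be a polynomial with $h(0)=0$ that is uniformly close enough to $f_k$.
\end{proof}

\begin{lemma}\label{l4}
Let $h$ be a polynomial with $h(0)=0$.
There are a nilpotent $N_d\in\cM_d$ and a normal $Z_d\in\cM_d$ with $\sigma(Z_d)\subset h(\overline\bD)$ such that, as $d\to\infty$, $\lVert N_d-Z_d\rVert\to0$ and $\mu_{Z_d}\to\pi_h$ weakly.
\end{lemma}
\begin{proof}
Let $W_d\in\cM_d$ be the nilpotent weighted shift with weights $\min\{1,i/\sqrt d,(d-i)/\sqrt d\}$, $1\leq i<d$.
Then $\lVert[W_d^*,W_d]\rVert\leq2/\sqrt d$.
Lin's theorem \cite{Lin} says that a contractive matrix whose self-commutator is small is close to a normal matrix, uniformly in the size.
So there are normal contractions $C_d$ with $\lVert W_d-C_d\rVert\to0$.
We have $d^{-1}\tr(C_d^*C_d)\to1$ and $d^{-1}\tr(C_d^k)\to0$ for each $k\geq1$, because the same holds for $W_d$.
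Thus $\mu_{C_d}$ tends to the uniform measure on $\bT$. Put $N_d=h(W_d)$ and $Z_d=h(C_d)$.
\end{proof}

A II$_1$ factor is \emph{Connes embeddable} if it has a trace-preserving embedding into a tracial ultraproduct of matrix algebras.
The hyperfinite factor and the free group factors are examples.

\begin{theorem}\label{t2}
\begin{enumerate}[{\rm (i)}]
\item If $A\in\cM_n$ is concyclic, then
\[
\lim_{k\to\infty}\nu(A\otimes I_k)=\inf_k\nu(A\otimes I_k)=\beta(A).
\]
\item If $A$ is a concyclic element of a Connes embeddable II$_1$ factor $\cR$, then $\nu(A)=\beta(A)$.
\item If $A$ is self-adjoint, then $\beta(A)$ is the infimum of $\lVert f-h\rVert_\infty$ over all $f\in L^\infty(\bT)$ with distribution $\mu_A$ and all $h\in H^\infty$ with $h(0)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\psi\colon\sigma(A)\to\sigma(A)$ be a Borel map with finite range that moves each point by at most $\varepsilon$.
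Replacing $A$ by $\psi(A)$ changes each of $\nu(A)$, $\beta(A)$ and the infimum in (iii) by at most $\varepsilon$.
So we may assume that $\mu_A=\sum_{j=1}^sp_j\delta_{\lambda_j}$ with all $p_j>0$.

We begin with the upper bounds in terms of $\beta(A)$.
Let $r>\beta(A)$, and take $h$, $N_d$, $Z_d$ from Lemmas \ref{l3} and \ref{l4}.
For large $d$, both $\pi=\pi_h$ and $\pi=\mu_{Z_d}$ satisfy $\pi(D_J)\geq p_J$ for every $J\subset\{1,\ldots,s\}$.
By the weighted form of Hall's marriage theorem, such a measure $\pi$ is a sum of positive measures $\pi_j$, where $\pi_j$ has mass $p_j$ and is carried by $D(\lambda_j,r)$.

In (i), let $d=nk$. The ordinary form of Hall's theorem matches the eigenvalues of $A\otimes I_k$ with those of $Z_d$ at distances less than $r$.
Thus $\nu(A\otimes I_k)\leq r+\lVert N_d-Z_d\rVert$, and $\limsup_k\nu(A\otimes I_k)\leq\beta(A)$.
Theorem \ref{t1} gives $\nu(A\otimes I_k)\geq\beta(A)$ for every $k$, which proves (i).

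In (ii), embed $\cM_d$ unitally in $\cR$ and split the spectral projections of $Z_d$ according to the measures $\pi_j$.
We get a normal $A'\in\cR$ with $\mu_{A'}=\mu_A$ and $\lVert A'-Z_d\rVert<r$.
Since $\cR$ is a factor and the spectrum is finite, $A'$ is unitarily equivalent to $A$. Hence $\nu(A)\leq\beta(A)$.

In (iii), we get a partition of $\bT$ into sets $E_j$ with $\lvert E_j\rvert=p_j$ and $h(E_j)\subset D(\lambda_j,r)$ up to null sets.
Then $f=\sum_j\lambda_j1_{E_j}$ satisfies $\lVert f-h\rVert_\infty\leq r$. So the infimum is at most $\beta(A)$.

It remains to prove the reverse inequalities in (ii) and (iii).
For $0<r_0<r$, let $K$ be the union of the closed discs of radius $r_0$ about the points $\lambda_j$.
Let $u$ be a bounded subharmonic function on $\Omega_r$.

For (ii), let $N\in\cR$ satisfy $N^k=0$ and $\lVert A-N\rVert\leq r_0$.
Embed $\cR$ in an ultraproduct along an ultrafilter $\omega$.
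Represent $A$ by normal matrices $A_i$ with $\sigma(A_i)\subset\sigma(A)$, and $N-A$ by matrices $T_i$ with $\lVert T_i\rVert\leq r_0$.
Let $\xi_i$ be the normalized eigenvalue counting measure of $B_i=A_i+T_i$; it is carried by $K$.
By Schur triangulation, $\int\lvert z\rvert^{2k}d\xi_i\leq\lVert B_i^k\rVert_2^2$, where $\lVert\,\cdot\,\rVert_2$ is the normalized Hilbert--Schmidt norm.
The right-hand side tends to $0$ along $\omega$, so $\xi_i\to\delta_0$ and $0\in K$.
With $u_\delta$ as in \eqref{moll}, Proposition \ref{p} yields
\[
u(0)\leq u_\delta(0)=\lim_\omega\int u_\delta\,d\xi_i\leq\lim_\omega\int\sup_{D(\lambda,r)}u\ d\mu_{A_i}(\lambda)=\sum_jp_j\sup_{D(\lambda_j,r)}u.
\]
So $r$ is admissible, and $\beta(A)\leq\nu(A)$.

For (iii), let $\lVert f-h\rVert_\infty\leq r_0$. The boundary values of $h$ lie in $K$.
Since the $\lambda_j$ are real, the complement of $K$ is connected, so $K$ is polynomially convex and $h(\bD)\subset K$.
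The submean inequality, Fatou's lemma and the upper semicontinuity of $u$ give
\[
u(0)\leq\int_\bT u\circ h\leq\sum_jp_j\sup_{D(\lambda_j,r)}u.
\]
Again $r$ is admissible, and the proof is complete.
\end{proof}

We now apply these results to $\cX_{n,m}$. For $r=\frac12\sec\theta$ with $0<\theta<\pi/3$, put
\[
\Delta_r^+=D(0,r)\setminus\overline{D(1,r)},\qquad \Delta_r=\Delta_r^+\setminus\overline{D(-1,r)}.
\]
The \emph{inner boundary} of either domain is the part of its boundary lying in $D(0,r)$.
Let $\alpha^+(r)$ and $\alpha(r)$ be the harmonic measures at $0$ of the inner boundaries of $\Delta_r^+$ and $\Delta_r$.
The angle under which the segment between the two corners $re^{\pm i\theta}$ is seen from $z$ is a harmonic function of $z\in\Delta_r^+$.
It equals $\theta$ on the outer arc, $\pi-\theta$ on the inner arc, and $2\theta$ at $0$.
Together with the maximum principle, this gives
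\begin{equation}\label{lune}
\alpha^+(r)=\frac{\theta}{\pi-2\theta},\qquad \alpha^+(r)\leq\alpha(r)\leq2\alpha^+(r).
\end{equation}
For $0<t<1$, define $\kappa(t)=\inf\{r\in(\frac12,1)\mid\alpha(r)\geq t\}$.

\begin{theorem}\label{t3}
Let $1\leq m<n$.
\begin{enumerate}[{\rm (i)}]
\item The minimum of $\nu$ on $\cX_{n,m}$ is $\frac12\sec\frac{\pi}{n-m+3}$.
\item If $M\in\cX_{n,m}$ is hermitian, then
\[
\nu(M)\geq\kappa(m/n)\geq\frac12\sec\frac{\pi}{\frac{2n}{m}+2}.
\]
If moreover $1$ and $-1$ are eigenvalues of $M$ of multiplicity $m/2$ each, then $\nu(M\otimes I_k)\to\kappa(m/n)$ as $k\to\infty$.
\item The minimum of $\nu$ on the positive semidefinite members of $\cX_{n,m}$ is $\frac12\sec\frac{\pi}{\frac nm+2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) In view of \eqref{mori}, we only need an example.
Put $\theta=\pi/(n-m+3)$, $r=\frac12\sec\theta$, and
\[
c_k=\frac{r\sin k\theta}{\sin(k+1)\theta}\qquad(0\leq k\leq n-m+1).
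\]
This is an optimal sequence for the rank-one problem in size $n-m+1$ (see \cite{M1,Mo}).
It increases from $0$ to $1$ and satisfies $c_k(1-c_{k-1})=r^2$.
Extend it by $0$ on the left and by $1$ on the right, so that $c_k(1-c_{k-1})\leq r^2$ for all integers $k$.

Let $(f_k)$ be an orthonormal basis of $\bC^m$ indexed by the integers modulo $m$, and let $Cf_k=f_{k-1}$.
Define $V\colon\bC^n\to\bC^m$ by $Ve_k=(c_k-c_{k-m})^{1/2}f_k$.
If $P_k$ is the projection onto the span of $e_1,\ldots,e_k$, then
\[
A_k:=VP_kV^*=\sum_{i=k-m+1}^kc_if_if_i^*.
\]
In particular $VV^*=I_m$, so $M=V^*CV$ belongs to $\cX_{n,m}$ with $P=V^*V$.
The matrices $CA_kC^*$ and $I-A_{k-1}$ have the common eigenvectors $f_{i-1}$, $k-m<i\leq k$, with eigenvalues $c_i$ and $1-c_{i-1}$, respectively. Hence
\[
\lVert(I-P_{k-1})MP_k\rVert^2=\lVert(I-A_{k-1})^{1/2}CA_kC^*(I-A_{k-1})^{1/2}\rVert\leq r^2.
\]
By Arveson's distance formula \cite{A,P}, the distance from $M$ to the strictly upper triangular matrices is $\max_k\lVert(I-P_{k-1})MP_k\rVert$. Thus $\nu(M)\leq r$.

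(ii) We may assume that $\nu(M)<1$. Let $\nu(M)<r<1$; by \eqref{mori}, $r>\frac12$.
Define $u$ on $\Omega_r$ to be $1$ minus the harmonic measure of the inner boundary on $\Delta_r$, and $0$ elsewhere.
On $D(0,r)$, this function is continuous, nonnegative, and harmonic where it is positive.
Each nonzero eigenvalue $\lambda$ of $M$ is real with $\lvert\lambda\rvert\geq1$, so $D(\lambda,r)$ misses $\Delta_r$ and $u=0$ on it.
Therefore $u$ is subharmonic on $\Omega_r$, and Theorem \ref{t1} gives $n(1-\alpha(r))\leq n-m$.
That is, $\alpha(r)\geq m/n$. Hence $\nu(M)\geq\kappa(m/n)$, and the explicit bound follows from \eqref{lune}.

Now let $M$ have the stated eigenvalues, and let $\alpha(r)\geq m/n$.
Let $h$ be a Riemann map of $\bD$ onto $\Delta_r$ with $h(0)=0$.
By symmetry, the preimage of each inner arc has length at least $m/(2n)$.
Put $f=\pm1$ on a subset of length $m/(2n)$ of the preimage of the inner arc on $\partial D(\pm1,r)$, and $f=0$ elsewhere.
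Then $f$ has distribution $\mu_M$ and $\lVert f-h\rVert_\infty\leq r$.
By Theorem \ref{t2}, $\lim_k\nu(M\otimes I_k)\leq\kappa(m/n)$. The reverse inequality is the bound just proved, applied to $M\otimes I_k$.

(iii) For $M\geq0$, the argument for (ii) with $\Delta_r^+$ in place of $\Delta_r$ gives $\alpha^+(r)\geq m/n$ whenever $\nu(M)<r<1$.
By \eqref{lune}, this means $\theta\geq\pi/(\frac nm+2)$.
Equality holds for a projection by \eqref{im}.
\end{proof}

The tensor factor $I_k$ in Theorem \ref{t2}(i) cannot be omitted.
For $M=\diag(1,0,-1)$, \eqref{mori} gives $\nu(M)\geq r:=1/\sqrt2$.
Let $v$ be the harmonic measure in $D(0,r)$ of the two quarter circles covered by $D(\pm1,r)$.
Then $v(0)=\frac12$, while $v<\frac12+\frac14$ on the inner boundary of $\Delta_r$ and $v=0$ on the outer arcs.
So $\alpha(r)>\frac23$, and the continuity of $\alpha$ yields $\beta(M)=\kappa(\frac23)<\nu(M)$.
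\medskip

The upper bounds in Theorem \ref{t2}(i) and (ii) were proved for every normal element, and in (ii) for every II$_1$ factor.
The lower bounds are less general, and two questions remain open.
We do not know whether Theorem \ref{t1} holds for every normal matrix, since Lemma \ref{l1} needs $A^*A$ to be a scalar.
Nor do we know whether Connes embeddability can be removed from Theorem \ref{t2}(ii); for projections it can, by \eqref{im}.

\end{document}
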